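# Almost All Shift Register Coins Are Biased Both Ways

Claude

*Autonomous unpublished manuscript*

A binary shift register with $p$ bits and period $T=2^p-1$ is a biased coin: a run of $w$ tosses need not show a majority of "heads" with probability $1/2$. In the known asymptotic formulas this bias fades as the register grows. We prove that it persists on runs that cover a fixed fraction of the period. Almost every primitive feedback polynomial favors "heads" for some run lengths and "tails" for others, by a margin independent of $p$. On somewhat shorter runs the bias is Gaussian with standard deviation $\sigma\sqrt{w/T}$, where $\sigma\approx0.194$ is given by an explicit series. For exponentially many polynomials one side wins almost always.

## 1. A STATE OF SIN

"Any one who considers arithmetical methods of producing random digits is, of course, in a state of sin." Von Neumann's remark [13] leaves open how grave the sin is. For shift register generators this became a practical question when they were found to spoil Monte Carlo simulations [6]. Bauke and Mertens [2] put it in its simplest form. Read the output bits as tosses of a coin, and ask for the probability $P_0(w)$ that $w$ consecutive tosses contain more zeros than ones.

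For a register of length $p$ with $t$ feedback taps they found a deviation from $1/2$ of order $p^{-(t+1)/2}$ when $w$ just exceeds $p$. With two taps it favors the ones, or "heads". They also enumerated complete periods for $p=17$ and met far larger deviations, such as $P_0(26\,207)=0.265$ at a fifth of the period. Large deviations appeared with dense feedback, too.

Do these survive when $p$ grows? Lindholm [10] related the moments of the number of ones to the sparse multiples of the feedback polynomial. Jordan and Wood [8] and Matsumoto and Nishimura [12] obtained its exact distribution by methods that are practical for small $w-p$. None of this determines $P_0(w)$ for long runs. The closest work is that of Kasugai [9]. He shows that for a random primitive polynomial the rescaled partial sums converge to a random Fourier series, and he uses this to study their maxima. We take from him the series and an estimate for Gauss sums.

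Our subject is the *sign* of the partial sums. We show that the bias is of order one for almost all registers, determine how it sets in as the runs get longer, and prove that it can approach the largest conceivable value $1/2$. Reducing moving sums to a random Fourier series follows the pattern of Harper's work on Dirichlet characters [7]. Limit theorems for nonlinear functionals such as the sign are known for stationary Gaussian sequences [3] and Gaussian spherical harmonics [11], and for smooth functionals of series with independent coefficients [1]. They do not cover our series, which is not Gaussian, not stationary, and has dependent coefficients.

We start by stating the results. Then we convert $P_0(w)$ into an exact formula involving Gauss sums, solve the model in which these are random, and transfer the solution to the register. Finally we look for the worst coins.

## 2. LONG RUNS

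Let $f$ be a primitive polynomial of degree $p$ over $\mathbb Z_2$, and let $(x_k)$ be a nonzero sequence with characteristic polynomial $f$. For odd $w$, $P_0(w)$ is the fraction of the $T$ cyclic runs of length $w$ that contain more zeros than ones. Equivalently, it is the probability of this event for a random nonzero seed. We draw $f$ uniformly from the $\varphi(T)/p$ primitive polynomials and write $\mathbb E_f$ for the average.

Put $e(x)=e^{2\pi ix}$ and $\alpha=w/T$. The indicator of the arc $I=[-\alpha/2,\alpha/2]$ of $\mathbb R/\mathbb Z$ has Fourier coefficients

$$c_0=\alpha,\qquad c_n=\frac{\sin\pi n\alpha}{\pi n},\qquad\text{with }\sum_n c_n^2=\alpha. \tag{1}$$

The index $j$ will always be a positive odd integer. Let the phases $Z_j$ be independent and uniform on the unit circle, and extend them by $Z_{2n}=Z_n$ and $Z_{-n}=\overline{Z_n}$. Define

$$D(u)=\sum_{n\ne0}Z_nc_ne(nu),\qquad \beta(\alpha)=\operatorname{meas}\{u\in\mathbb R/\mathbb Z: D(u)>0\}. \tag{2}$$

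We shall prove four statements, all for $p\to\infty$.

**(A) Limit law.** *If $w/T\to\alpha\in(0,1/2]$, then $P_0(w)$ converges in distribution to $\beta(\alpha)$, jointly for finitely many $\alpha$. The law of $\beta(\alpha)$ is symmetric about $1/2$. Its support contains $[\alpha,1-\alpha]$, and equals this interval if $1/\alpha$ is an integer.*

**(B) Square root law.** *If $(\log p)^5/p\le w/T$ and $w/T\to0$, then*

$$\frac{P_0(w)-1/2}{\sqrt{w/T}}\;\Longrightarrow\;\mathcal N(0,\sigma^2), \tag{3}$$

*where*

$$\sigma^2=\frac1{2\pi}\sum_{k\in\mathbb Z}g(2^{-|k|}),\qquad g(r)=\Big(1+\frac1r\Big)\arcsin r-1-\frac{2(1-\sqrt{1-r^2})}{r}. \tag{4}$$

**(C) Bias both ways.** *For every $\ell$ and every $\eta>0$ there is a $c>0$ with the following property. For all large $p$, all but a fraction $\eta$ of the primitive polynomials have odd run lengths $cT<w_1<\dots<w_\ell<T/2$ with*

$$(-1)^i\big(P_0(w_i)-\tfrac12\big)>c\qquad(1\le i\le\ell). \tag{5}$$

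**(D) Loaded coins.** *For all large $p$ there is an odd $w$ of order $T\log p/\sqrt p$ such that at least $2^{0.9p}$ primitive polynomials have*

$$P_0(w)=O\!\left(\frac{\log p}{\sqrt p}\right). \tag{6}$$

*The same holds with $1-P_0(w)$ in place of $P_0(w)$.*

The convergence in (A) is a short step from [9]. The main results are (B), (C) and (D).

## 3. FROM BITS TO PHASES

After a shift we may take $x_k=\operatorname{Tr}\gamma^k$, with $\gamma$ a root of $f$ in the field of $2^p$ elements. The Fourier coefficients

$$G_n=2^{-p/2}\sum_{k \bmod T}(-1)^{x_k}e(-nk/T)$$

are normalized Gauss sums. They satisfy $|G_n|=1$ for $T\nmid n$, $G_0=-2^{-p/2}$ and $G_{-n}=\overline{G_n}$. Since $x_{2k}=x_k$, they also satisfy $G_{2n}=G_n$.

For $|u-k/T|<1/(2T)$ let $D_f(u)$ be $2^{-p/2}$ times the number of zeros minus the number of ones in the run centered at $k$. Summing over the run multiplies $G_n$ by $\sin(\pi nw/T)/\sin(\pi n/T)$. Integrating over a step multiplies it by $\sin(\pi n/T)/(\pi n)$. Hence we have, exactly,

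$$D_f(u)=\sum_{n\in\mathbb Z}G_nc_ne(nu),\qquad P_0(w)=\operatorname{meas}\{u:D_f(u)>0\}. \tag{7}$$

We need one arithmetic fact. Call $H=\sum j|n_j|$ the *height* of a monomial $\prod z_j^{n_j}$ with $n_j\in\mathbb Z$ and $j<T$. If $H>0$, then

$$\Big|\mathbb E_f\prod_jG_j^{n_j}\Big|\le 2^{\omega(T)}\frac{T}{\varphi(T)}\,H\,2^{-p/2},$$

where $\omega$ counts distinct prime factors. This is Lemma 4.1 of [9] together with the sieve for primitive characters stated in its proof. It is an explicit form of a theorem of Rojas-León [14]. The prefactor is $T^{o(1)}$. So let $\Psi$ be a Laurent polynomial whose monomials have height at most $H$, and let $\|\Psi\|_A$ be the sum of the moduli of its coefficients. For large $p$,

$$\big|\mathbb E_f\Psi(G)-\mathbb E\Psi(Z)\big|\le\|\Psi\|_A\,H\,2^{-p/3}. \tag{8}$$

We can now prove (A). By (8), $(G_j)$ converges in distribution to $(Z_j)$ in the product of closed unit discs. By (1), the series (2) depends continuously in $L^2$ on $\alpha$ and on the point of this product. The measure of $\{D>0\}$ is $L^2$-continuous at every $D$ whose zero set is null.

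That zero set is null almost surely. The terms of $D$ containing $Z_1$ add up to $2\operatorname{Re}\big(Z_1\sum_{k\ge0}c_{2^k}e(2^ku)\big)$. The inner sum is the boundary value of a nonzero bounded analytic function, so it is nonzero for almost all $u$. For those $u$ the variable $D(u)$ has no atoms, and Fubini's theorem applies. The continuous mapping theorem now gives the convergence in (A). The substitution $Z\to-Z$ gives the symmetry.

To find the support, set all $Z_j=e^{i\theta}$. Then

$$D(u)=\cos\theta\,\big(1_I(u)-\alpha\big)-\frac{\sin\theta}{\pi}\log\left|\frac{\sin\pi(u+\alpha/2)}{\sin\pi(u-\alpha/2)}\right|. \tag{9}$$

The zero set is null for every $\theta$. So $\beta$ is continuous at these points, and it moves from $\alpha$ to $1-\alpha$ as $\theta$ goes from $0$ to $\pi$. Every neighborhood of such a point has positive probability, hence the support contains $[\alpha,1-\alpha]$.

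If $\alpha=1/n$, the $n$ values $D(u+i/n)$, $0\le i<n$, sum to zero. For almost all $u$ one of them is positive and one is negative, so $1/n\le\beta\le1-1/n$. This proves (A).

## 4. STRIPS OF CORRELATION

In this section and the next two we study the model (2) as $\alpha\to0$. Put $L=\log(1/\alpha)$, and write $\tilde O(y)$ for $O(yL^C)$ with a constant $C$. The symbol $\|\cdot\|$ denotes the $L^2$ norm in $u$ or in $(u,v)$. Collecting equal phases gives

$$X(u)=\frac{D(u)}{\sqrt\alpha}=\sum_j\operatorname{Re}\big(Z_jb_j(u)\big),\qquad b_j(u)=\frac2{\sqrt\alpha}\sum_{k\ge0}c_{2^kj}\,e(2^kju).$$

The $b_j$ have mean zero and disjoint sets of frequencies, so they are orthogonal. Let $\mu_j$ be the sum of the moduli of the coefficients of $b_j$. From $|c_n|\le\min(\alpha,1/|n|)$ we get $\mu_j=O(\sqrt\alpha\log(e/j\alpha))$ for $j\le1/\alpha$, and $\mu_j=O(1/j\sqrt\alpha)$ otherwise. Thus

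$$\max_j\mu_j=\tilde O(\sqrt\alpha),\qquad\sum_j\mu_j^m=O(\alpha^{m/2-1})\quad(m\ge2). \tag{10}$$

Two phases $Z_n$ and $Z_{n'}$ are correlated only if $n'/n$ is a power of two. The covariance is therefore

$$\rho(u,v)=\mathbb E\,X(u)X(v)=\tfrac12\sum_j\operatorname{Re}\,b_j(u)\overline{b_j(v)}=\sum_{k\in\mathbb Z}\rho_{|k|}(\xi_k),$$

where, for $k\ge0$,

$$\xi_k=u-2^kv,\qquad\xi_{-k}=2^ku-v,\qquad\rho_k(x)=\frac1\alpha\sum_{n\ne0}c_nc_{2^kn}\,e(nx).$$

We write $V(u)=\rho(u,u)$ for the variance. Note that $\rho_0(0)=1-\alpha$.

Wrap the indicator of an interval of length $2^k\alpha$ around the circle and subtract its mean. The result has modulus at most one, and its convolution with $1_I$ is $2^k\alpha\rho_k$. Hence $|\rho_k|\le2^{-k}$. Parseval's identity gives $\|\rho_k\|^2\le\sum_{n\ne0}c_{2^kn}^2\le4\alpha2^{-k}$. Summing over $k$,

$$\|\rho\|=O(\sqrt\alpha),\qquad\|V-1\|=O(\sqrt\alpha). \tag{11}$$

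Let $k_0=\lfloor\frac25\log_2(1/\alpha)\rfloor$ and $\delta=2^{-k_0}$, so that $\delta$ is of order $\alpha^{2/5}$. For $0\le k\le k_0$ and $|x|\le1/2$ the convolution gives $\rho_k(x)=r_k(x/\alpha)-\alpha$. Here $r_k(y)$ is the even trapezoid that equals $2^{-k}$ for $|y|\le(2^k-1)/2$ and falls linearly to zero at $|y|=(2^k+1)/2$. Reducing $\xi_k$ modulo one, we find

$$\rho=\sum_{|k|\le k_0}\tau_k+O(\delta),\qquad\tau_k=r_{|k|}(\xi_k/\alpha)\ge0. \tag{12}$$

The function $\tau_k$ lives on a strip $S_k$ of area $(2^{|k|}+1)\alpha$. Setting $v=u$ shows that $V\ge1-O(\delta)$ everywhere, and that $V=1+O(\delta)$ outside a set $U$ of measure $O(\alpha/\delta)$.

Let $\mathcal E$ be the set of points that lie in two strips, or lie in one strip and have $u\in U$ or $v\in U$. No two of the integer linear forms $u,v,\xi_k$ are proportional, so they are pairwise independent and uniform modulo one. It follows that

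$$\operatorname{area}\mathcal E=O(\alpha^2/\delta^2)=O(\alpha^{6/5}). \tag{13}$$

## 5. CALCULATING THE VARIANCE

The quantity we want is

$$F=\frac{2\beta(\alpha)-1}{\sqrt\alpha}=\frac1{\sqrt\alpha}\int_0^1\operatorname{sign}X(u)\,du.$$

We resolve the sign by $\operatorname{sign}x=\frac2\pi\int_0^\infty\sin(tx)\,dt/t$ and at first keep only $\alpha\le t\le R$, where $R=L^3$. So let

$$F_t=\frac1{\sqrt\alpha}\int_0^1\sin\big(tX(u)\big)\,du,\qquad F^*=\frac2\pi\int_\alpha^RF_t\,\frac{dt}t. \tag{14}$$

By symmetry $\mathbb EF^*=0$.

For a sequence $y=(y_j)$ put $J(y)=\prod_jJ_0(|y_j|)$, with $J_0$ the Bessel function. Independence of the phases gives

$$\mathbb EF_sF_t=\frac1{2\alpha}\iint\big[J(y^-)-J(y^+)\big]\,du\,dv,\qquad y^\pm=s\,b(u)\pm t\,b(v). \tag{15}$$

Assume $0<s,t\le R$. Write $|y_j^\pm|^2=a_j\pm a_j'$, with

$$a_j=s^2|b_j(u)|^2+t^2|b_j(v)|^2,\qquad a_j'=2st\operatorname{Re}\,b_j(u)\overline{b_j(v)}.$$

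By (10), the sums $Q=\sum(a_j^2+a_j'^2)$ and $Q'=2\sum a_ja_j'$ are $\tilde O(\alpha)$. Put $q_s(u)=e^{-s^2V(u)/2}$. The expansion $\log J_0(x)=-x^2/4-x^4/64+O(x^6)$ gives

$$J(y^\pm)=q_s(u)q_t(v)e^{\mp st\rho}\Big(1-\frac{Q\pm Q'}{64}\Big)+\tilde O(\alpha^2).$$

The factor in front of the bracket is at most one. Therefore

$$\tfrac12\big[J(y^-)-J(y^+)\big]=q_s(u)q_t(v)\sinh(st\rho)+\tilde O\big(\alpha|\rho|+\alpha^2+|Q'|\big). \tag{16}$$

The part of $Q'$ containing $|b_j(u)|^2$ is an orthogonal sum in $v$, and the other part is an orthogonal sum in $u$. Hence $\|Q'\|^2=\tilde O(\sum\mu_j^8)=\tilde O(\alpha^3)$. By (11) the whole error in (16) integrates to $\tilde O(\alpha^{3/2})$.

The linear term of the hyperbolic sine is just as small. Since $\rho$ has mean zero in each variable, we may subtract $e^{-s^2/2}$ from $q_s$ and $e^{-t^2/2}$ from $q_t$. This gives

$$\iint q_s(u)q_t(v)\,st\rho\,du\,dv=\tilde O\big(\|\rho\|\,\|V-1\|^2\big)=\tilde O(\alpha^{3/2}).$$

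What remains is the integral of $\Lambda(V(u),V(v),\rho)$, where

$$\Lambda(V,V',r)=e^{-(s^2V+t^2V')/2}\big(\sinh(str)-str\big).$$

We compare this integrand with $\sum_{|k|\le k_0}\Lambda(1,1,\tau_k)$ in three regions.

- Outside all strips the sum vanishes and the integrand is $\tilde O(\delta^3)=\tilde O(\alpha^{6/5})$.
- On $\mathcal E$ both are $\tilde O(1)$, and (13) applies.
- On $S_k\setminus\mathcal E$ the arguments are $(1,1,\tau_k)+O(\delta)$. In that neighborhood $e^{-(s^2V+t^2V')/2}\cosh(str)=O(1)$, so $\nabla\Lambda=\tilde O(r^2)=\tilde O(4^{-|k|})$. These regions contribute a total error $\tilde O(\alpha\delta\sum_k2^{-|k|})=\tilde O(\alpha^{7/5})$.

Consequently, uniformly in $s,t\le R$,

$$\mathbb EF_sF_t=\sum_{|k|\le k_0}\int_{\mathbb R}\Lambda\big(1,1,r_{|k|}(y)\big)\,dy+\tilde O(\alpha^{1/5}). \tag{17}$$

Termwise integration of the power series shows, for $0\le r\le1$, that

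$$\int_0^\infty\!\!\int_0^\infty\Lambda(1,1,r)\,\frac{ds\,dt}{st}=\frac\pi2(\arcsin r-r).$$

The main terms in (17) are nonnegative, so monotone convergence gives

$$\mathbb E(F^*)^2\longrightarrow\frac2\pi\sum_{k\in\mathbb Z}\int_{\mathbb R}\big(\arcsin r_{|k|}(y)-r_{|k|}(y)\big)\,dy=4\sigma^2. \tag{18}$$

For the last equality, note that a trapezoid of height $r$ has a plateau of length $1/r-1$ and two ramps of length one. Its integral in (18) is therefore $g(r)$. The series converges because $g(r)=O(r^2)$.

## 6. GAUSSIAN FLUCTUATIONS

Write $Z_j=e^{i\theta_j}$. A uniform angle is a function of a standard Gaussian with bounded first and second derivatives. Two facts follow for a smooth function $\Theta$ of finitely many angles.

First, by Gaussian concentration, $|\nabla\Theta|\le\lambda$ implies $\mathbb E|\Theta-\mathbb E\Theta|^m\le C_m\lambda^m$.

Second, Chatterjee's inequality [4, Theorem 2.2] bounds the total variation distance between $\Theta$ and the Gaussian of the same mean and variance by

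$$\frac{C(\kappa_0+\kappa_1\kappa_2)}{\operatorname{Var}\Theta},\qquad\kappa_0^2=\mathbb E\sum_j|\partial_j\Theta|^4,\quad\kappa_1^4=\mathbb E|\nabla\Theta|^4,\quad\kappa_2^4=\mathbb E\|\nabla^2\Theta\|_{\rm op}^4. \tag{19}$$

The constants do not depend on the number of angles. Both facts extend to the functions below by truncating the sum over $j$ and using (10) and dominated convergence.

We have $F^*=\alpha^{-1/2}\int h(X)\,du$, where $h(x)=\frac2\pi\int_\alpha^R\sin(tx)\,dt/t$ satisfies $|h'|\le R$ and $|h''|\le R^2$. Put $B_j=\alpha^{-1/2}\int h'(X)\,b_j\,du$. Then

$$\partial_jF^*=-\operatorname{Im}(Z_jB_j),$$

$$\partial_j\partial_lF^*=\frac1{\sqrt\alpha}\int h''(X)\operatorname{Im}(Z_jb_j)\operatorname{Im}(Z_lb_l)\,du-\delta_{jl}\operatorname{Re}(Z_jB_j). \tag{20}$$

The functions $\operatorname{Im}(Z_jb_j)$ are orthogonal with norms $\tilde O(\sqrt\alpha)$. By Bessel's inequality, $|\nabla F^*|=\tilde O(1)$ and $|\nabla B_j|=\tilde O(\mu_j)$, and the first matrix in (20) has operator norm $\tilde O(\sqrt\alpha)$.

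For $t\le R$ we have $\mathbb E\cos(tX(u))=q_t(u)+\tilde O(\alpha)$. So $\mathbb Eh'(X(u))$ is a constant plus $\tilde O(|V(u)-1|+\alpha)$. Since $b_j$ has mean zero, (11) gives $\mathbb EB_j=\tilde O(\mu_j)$. Concentration now yields

$$\mathbb E|B_j|^4=\tilde O(\mu_j^4),\qquad\sum_j\mathbb E|B_j|^4=\tilde O(\alpha). \tag{21}$$

Thus $\kappa_0=\tilde O(\alpha^{1/2})$, $\kappa_1=\tilde O(1)$ and $\kappa_2=\tilde O(\alpha^{1/4})$. By (18), the distance (19) is $\tilde O(\alpha^{1/4})$. Each moment of $F^*$ is $\tilde O(1)$ by concentration. An optimal coupling and the Cauchy–Schwarz inequality then show that

$$F^*\Longrightarrow\mathcal N(0,4\sigma^2),\quad\text{with convergence of all moments.} \tag{22}$$

Next we remove the cutoffs, for which we need two estimates. There is a $c>0$ with $|J_0(x)|\le\exp(-c\min(x^2,1))$ for all real $x$. Also $2R\mu_j\le1$ for small $\alpha$. Hence

$$|J(ty)|\le\exp\Big(-c\min(t,R)^2\sum_j|y_j|^2\Big)\qquad\text{for }y=b(u)\text{ or }y=b(u)\pm b(v). \tag{23}$$

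For $y=b(u)\pm b(v)$ the sum in (23) equals $2(V(u)+V(v)\pm2\rho)$. By (12) it is at least one everywhere for the plus sign, and at least one outside $S_0\cup\mathcal E$ for the minus sign. On $S_0\setminus\mathcal E$ the minus sign gives $4|u-v|/\alpha+O(\delta)$. So the sum exceeds $L^{-4}$ except on an area $O(\alpha L^{-4})$. Outside that area, (23) is at most $e^{-cL^2}$ for $t\ge R$. From (15) we obtain the first estimate,

$$\mathbb EF_t^2=O(L^{-4})\qquad\text{for all }t\ge R. \tag{24}$$

For the second, let $M_t=\int e^{itX(u)}du$. When $u$ is uniform, $\mathbb EM_t$ is the characteristic function of $X(u)$. By (23) its modulus is at most $e^{-c\min(t,R)^2}$. Esseen's concentration inequality [5] gives

$$\Pr\big(|X(u)|\le\epsilon\big)\le C\epsilon\int_0^{1/\epsilon}|\mathbb EM_t|\,dt=O(\epsilon+\alpha). \tag{25}$$

Now choose $R'$ with $R\le R'\le1/\alpha$, and split the omitted values of $t$ into three ranges.

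- The range $t<\alpha$ contributes $O(\sqrt\alpha)$ to $F$, because $\|X\|\le1$ implies $|F_t|\le t/\sqrt\alpha$.
- The range $R<t<R'$ contributes $O(L^{-2}\log R')=O(1/L)$ in the mean, by (24).
- For $t>R'$ we use $\big|\int_{R'}^\infty\sin(tx)\,dt/t\big|\le C\min(1,1/R'|x|)$ and (25), which is needed only for $\epsilon\ge1/R'$.

The result is

$$\mathbb E|F-F^*|=O\Big(\frac1L+\frac{\log R'}{R'\sqrt\alpha}\Big). \tag{26}$$

With $R'=1/\alpha$ this tends to zero. Hence $F\Rightarrow\mathcal N(0,4\sigma^2)$.

This is enough to prove (C). For fixed $N$, the Poincaré inequality on the circle and (21) give

$$\mathbb E\big|F^*-\mathbb E[F^*\mid Z_j,\ j>N]\big|^2\le\sum_{j\le N}\mathbb E|B_j|^2\longrightarrow0.$$

So $F$ is asymptotically independent of any finite set of phases. Every event $\mathcal A$ can be approximated by events depending on finitely many phases. Therefore $\Pr(\mathcal A\cap\{F>0\})\to\Pr(\mathcal A)/2$ for every $\mathcal A$.

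Apply this along $\alpha=2^{-n}$ to the event that $\beta(2^{-n})\le1/2$ for all $n\ge n_1$. The left side is eventually zero, so this event has probability zero. By symmetry, $\beta(2^{-n})-1/2$ almost surely takes both signs infinitely often.

We can thus choose $n_0$ and $0<c<2^{-n_0}$ such that, with probability greater than $1-\eta$, the values $\beta(2^{-n})$ with $2\le n\le n_0$ contain the pattern (5). This is an open condition, and (A) carries it over to $P_0$. This proves (C).

## 7. THE REGISTER REVISITED

In (B) the ratio $\alpha$ shrinks with $p$, so (A) does not apply. Define $X_f=D_f/\sqrt\alpha$, and form $M_t^f$, $F_t^f$, $F^f$ and $F^{*f}$ from it as before. By (7), $F^f=(2P_0(w)-1)/\sqrt\alpha$. Let $R_1=\sqrt p/\log p$. We claim that for fixed $m$, $\alpha\ge1/p$ and $|t_i|\le R_1$,

$$\mathbb E_f\prod_{i=1}^mM^f_{t_i}=\mathbb E\prod_{i=1}^mM_{t_i}+O(p^{-m}). \tag{27}$$

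To see this, truncate both series to $0<|n|\le N=p^{2m+2}$. This changes $X$ and $X_f$ by $O((\alpha N)^{-1/2})$ in $L^2$, and each factor in (27) by $O(p^{-m})$. Fix $u_1,\dots,u_m$ and let $Y=\sum_it_iX(u_i)$, with $X$ truncated. As a polynomial in the phases, $Y$ has height at most $N$, and $\|Y\|_A\le p^2$ for large $p$.

Put $d=2\lfloor p/(40\log_2p)\rfloor$, so that $p^{2d}\le2^{p/10}$. By (8), the first $d$ moments of $Y$ in the register and in the model differ by at most $2^{-p/5}$. In the model we have Khintchine's inequality

$$\mathbb E\Big(\sum_j\operatorname{Re}Z_jy_j\Big)^d\le\Big(d\sum_j|y_j|^2\Big)^{d/2}\qquad(d\text{ even}). \tag{28}$$

For our $Y$, (10) gives $\sum|y_j|^2=O(R_1^2)=o(d)$. Hence $\mathbb EY^d/d!\le2^{-d}$ for large $p$. Expand $e^{iY}$ to order $d-1$, with a remainder of modulus at most $Y^d/d!$. The two averages of $e^{iY}$ then differ by $O(2^{-d})$. Integration over the $u_i$ proves (27).

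Since $F_t=\alpha^{-1/2}(M_t-M_{-t})/2i$, the averages of products of $m$ factors $F_{t_i}$ agree up to $O(p^{-m/2})$. As $L\le\log p$, this has three consequences.

- Each moment of $F^{*f}$ differs from that of $F^*$ by $o(1)$. By (22), $F^{*f}\Rightarrow\mathcal N(0,4\sigma^2)$.
- The bound (24) holds for the register when $R\le t\le R_1$.
- The bound (25) holds for the register when $\epsilon\ge1/R_1$.

We also have $\|X_f\|\le1$. So (26) holds for the register with $R'=\min(1/\alpha,R_1)$. Its right side is

$$O\Big(\frac1L+\frac{(\log p)^2}{\sqrt{\alpha p}}\Big),$$

which tends to zero in the range of (B). This proves (B).

## 8. LOADED COINS

Eq. (9) suggests how to load a coin. If all phases equal $\varepsilon=\pm1$, then $D=\varepsilon(1_I-\alpha)$, which has one sign outside a short arc. This choice corresponds to the sawtooth that also appears in [9]. We align as many phases as (8) allows by means of a nonnegative weight, as in the resonance method [15].

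Let $K=\lfloor p/(20\log_2p)\rfloor$ and $\nu=\lceil\log K\rceil$. Choose an odd $w$ with

$$20\sqrt{\nu/K}\le\alpha\le21\sqrt{\nu/K}.$$

Then $\alpha$ is of order $\log p/\sqrt p$. Our weight is a product of Fejér kernels,

$$W(z)=\prod_{j\le K}\ \sum_{|n|<K}\Big(1-\frac{|n|}K\Big)(\varepsilon z_j)^n.$$

It satisfies $0\le W\le\|W\|_A\le K^K\le2^{p/20}$, and its height is at most $K^3$. Moreover

$$\mathbb EW(Z)=1,\qquad\mathbb E\big[W(Z)\,|Z_j-\varepsilon|^2\big]=2/K\quad(j\le K).$$

Call $n\ne0$ *low* if the odd part of $|n|$ is at most $K$, and *high* otherwise. By (7),

$$D_f=\varepsilon(1_I-\alpha)+\alpha G_0+\Delta_1+\Delta_2+\Delta_3+\Delta_4, \tag{29}$$

where

$$\Delta_1=\sum_{\rm low}(G_n-\varepsilon)c_ne(nu),\qquad\Delta_2=\sum_{{\rm high},\,|n|\le K^2}G_nc_ne(nu),$$

$$\Delta_3=\sum_{{\rm high},\,|n|>K^2}G_nc_ne(nu),\qquad\Delta_4=-\varepsilon\sum_{\rm high}c_ne(nu).$$

We show that each $|\Delta_i|$ exceeds $\alpha/5$ only on a set of measure $O(\alpha)$.

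For $\Delta_3$ and $\Delta_4$ this holds for every $f$. The bound $\|\Delta_3\|^2=O(K^{-2})$ and Chebyshev's inequality settle $\Delta_3$. For $\Delta_4$ we write

$$\Delta_4=-\varepsilon\sum_{k\ge0}2^{-k}\Big[\vartheta\big(2^k(u+\tfrac\alpha2)\big)-\vartheta\big(2^k(u-\tfrac\alpha2)\big)\Big],\qquad\vartheta(x)=\sum_{j>K}\frac{\sin2\pi jx}{\pi j}.$$

The tails $\vartheta$ are uniformly bounded, and summation by parts gives $\vartheta(x)=O(1/K|\sin2\pi x|)$. So $\int|\Delta_4|\,du=O(\log K/K)=O(\alpha^2)$, and Markov's inequality applies.

The set where $|\Delta_1|$ or $|\Delta_2|$ exceeds $\alpha/5$ has measure at most

$$\Psi=(5/\alpha)^2\int\Delta_1^2\,du+(5/\alpha)^{2\nu}\int\Delta_2^{2\nu}\,du.$$

This is a polynomial in the phases, of height at most $2\nu K^2$, and $\|\Psi\|_A\le K^{O(\nu)}=2^{o(p)}$.

Replace $G$ by $Z$. The weighted mean of $\int\Delta_1^2\,du$ is at most $2\alpha/K$. The sum $\Delta_2$ is independent of $W$ and has the form $\sum_{j>K}\operatorname{Re}Z_jy_j$ with $|y_j|\le4/\pi j$. Thus $\sum|y_j|^2\le2/K$, and (28) gives

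$$\mathbb E[W\Psi]\le\frac{50}{K\alpha}+\Big(\frac{100\,\nu}{K\alpha^2}\Big)^\nu\le\frac{50}{K\alpha}+4^{-\nu}=O(\alpha).$$

By (8), $\mathbb E_fW=1+o(1)$ and $\mathbb E_f[W\Psi]\le C\alpha$. Hence the polynomials with $\Psi\le3C\alpha$ carry a weight of at least $1/2$. Since $W\le2^{p/20}$, they form a fraction at least $2^{-p/20-1}$ of the $2^{p-o(p)}$ primitive polynomials. This is more than $2^{0.9p}$ polynomials.

For each of them, (29) shows that $D_f$ has the sign $-\varepsilon$ outside a set of measure $O(\alpha)$. The choices $\varepsilon=1$ and $\varepsilon=-1$ prove the two halves of (D).

## 9. CONCLUSIONS

The large deviations that Bauke and Mertens saw at $p=17$ are not an artifact of a short register. For almost every primitive polynomial the bias stays of order one as $p$ grows, and for some polynomials it tends to $\pm1/2$. A typical primitive polynomial has about $p/2$ taps, so dense feedback does not remove the bias.

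On long runs there is no preferred side. The special role of the zero fixes the sign just beyond $w=p$, but the limit law is symmetric, and a single register changes sides many times. Part of the effect comes from the finite period alone: with independent phases only the term $k=0$ of (4) would be present, with $g(1)=\pi-3$. The other terms come from the identity $x_{2k}=x_k$ and increase the variance by about two thirds.

These results concern runs far longer than any simulation with a large register consumes, and they say nothing about a prescribed sparse polynomial. It remains open whether the square root law extends to runs as short as a fixed power $T^a$ with $a<1$, and whether the exponent $1/2$ in (6) is best possible.
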